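\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\VL}{\mathbf{V}=\mathbf{L}}
\newcommand{\oL}{\omega_1^{\mathbf{L}}}
\newcommand{\Gd}{\mathbf{\Pi}^0_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\ask}{\mathsf{ask}}

\begin{document}

\title[Infinite computations in models of set theory]{Infinite Computations in Models of Set Theory:\\ A Short Proof}
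\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkel constructed a real-time $1$-counter B\"uchi automaton, a $2$-tape B\"uchi automaton and a B\"uchi tiling system whose languages are analytic and non Borel if $\VL$, and are $\Gd$-sets if $\oL<\om_1$. We give a short proof of this theorem from textbook facts.

The largest thin $\Pi^1_1$-set is replaced by a set of first-order theories. The chain of simulations between multicounter automata is replaced by a construction in which the whole memory of a machine is stored in the position of the reading head.
\end{abstract}

\maketitle

\section{Introduction}

A language of infinite words is a subset of a Cantor space, so the power of an automaton can be measured by the place of its language in the Borel and projective hierarchies. For finite automata this place is low: every regular $\om$-language is a boolean combination of $\Gd$-sets, see \cite{PP}. One counter, or a second tape, changes the situation completely. Finkel showed in \cite{Fin06a,Fin06b} that such automata reach the same Borel ranks as B\"uchi Turing machines.

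He then proved in \cite{Fin09} that $\ZFC$ does not always decide whether the language of a given automaton is Borel. There are a real-time $1$-counter B\"uchi automaton $\cA$, a $2$-tape B\"uchi automaton $\cB$ and a B\"uchi tiling system $\cS$ for which $\ZFC$ proves the following.
\begin{enumerate}[(1)]
\item If $\VL$, then $L(\cA)$, $L(\cB)$ and $L(\cS)$ are analytic and not Borel.
\item If $\oL<\om_1$, then $L(\cA)$, $L(\cB)$ and $L(\cS)$ are $\Gd$-sets.
\end{enumerate}
It was later observed in \cite{Fin13} that the hypothesis $\oL=\om_1$ suffices in (1). We give a new proof of the theorem in this stronger form.

The proof in \cite{Fin09} rests on two substantial bodies of work. The first consists of the theorems of Kechris, Guaspari and Sacks on the existence and the cardinality of a largest thin $\Pi^1_1$-set, see \cite{Kec75}. The second is a chain of simulations from \cite{Fin06a,Fin06b}. A Turing machine is turned successively into a $2$-counter automaton, a real-time $8$-counter automaton, a $1$-counter automaton, a real-time $1$-counter automaton and a $2$-tape automaton. This takes four codings of the input, and a simulation of a queue by counters whose running time has to be estimated. The later treatments known to us, including \cite{Fin11,Fin13,FS21}, build on the same chain.

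We use neither of these. On the side of set theory, we take the set of theories of transitive models of a weak set theory with $\VL$. Its required properties follow from a definability argument and the boundedness theorem. On the side of automata, we let an automaton jump forward along its input, and we read the contents of the registers of a simulated machine in the prime factorization of the current \emph{position}. Each instruction is then a single jump, which amounts to comparing the lengths of two blocks of letters. One counter does this in real time, and so do two heads. Each input bit is repeated at all the positions where it may be requested, so no queue and no time estimate are needed.

Several ingredients are borrowed. Coding registers by prime powers is due to Minsky \cite{Min}, and is used in \cite{Fin06a} for the contents of a counter. Simulating them by affine maps on residue classes is due to Conway \cite{Con}. Our repetition of the input bits is the usual pattern of a Toeplitz sequence. Padding with blocks of lengths $1,2,3,\dots$ and accepting all ill-formed inputs are taken from \cite{Fin06b}. Automata which load their counters from a freely chosen block of the input appear in \cite{Skr}. The fact that the levels of $\LL$ have $\aleph_1^{\LL}$ different theories is classical; it is attributed to Friedman and Tomasik in \cite[Theorem 1.52]{Sot}. Section 4 adapts the known arguments about pointwise definable levels of $\LL$, as presented in \cite{HLR}. Our contribution is the direct simulation of Section 5 and the resulting short proof.

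Sections 2 and 3 contain the definitions and the standard facts that we need about automata and topology. Section 4 constructs the coanalytic set. Section 5 constructs the three automata and proves the theorem.

\section{Automata}

We write $\Si=\{0,1\}$, call its letters \emph{bits}, and put $2^\om=\Si^\om$. An $\om$-word is written $x=x(1)x(2)\cdots$, and $x[n]$ is its prefix of length $n$. All our machines are nondeterministic. Except for tiling systems, they have a finite set of states $Q$, an initial state $q_0$ and a set $F\subseteq Q$ of accepting states. An infinite run is \emph{accepting} if it visits $F$ infinitely often, and $L(\cM)$ is the set of inputs on which $\cM$ has an accepting run.

\begin{defi}
A \emph{real-time $1$-counter B\"uchi automaton} has a counter with values in $\N$, initially $0$. Each transition reads exactly one letter, may test whether the counter is zero, and adds $-1$, $0$ or $1$ to it. The counter may not become negative.

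A \emph{$2$-tape B\"uchi automaton} has finitely many transitions $(q,u,v,q')$, each reading a finite word $u$ on the first tape and a finite word $v$ on the second. Its inputs are pairs of $\om$-words, and a run must read both words entirely.
\end{defi}

Both classes of languages are closed under union. One takes disjoint copies of two automata and adds a new initial state carrying the outgoing transitions of both old initial states.

An \emph{$\om$-picture} over $\Si$ is a map $z:\N\times\N\to\Si\cup\{\#\}$ such that $z(i,t)=\#$ exactly when $i=0$ or $t=0$. Its \emph{first row} is the word $z(1,1)z(2,1)z(3,1)\cdots$.

\begin{defi}[\cite{ATW}]
A \emph{B\"uchi tiling system} consists of a finite set of states $Q$, a set $F\subseteq Q$, and a set of \emph{tiles}, which are $2\times2$ arrays over $(\Si\cup\{\#\})\times Q$. A run on $z$ is a map $\rho:\N\times\N\to Q$ such that every $2\times 2$ window of $(z,\rho)$ is a tile. It is accepting if $\rho$ takes a value in $F$ at infinitely many cells.
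\end{defi}

Our model of general computation is the following.

\begin{defi}
A \emph{register machine} has registers $r_1,\dots,r_k$ with values in $\N$, initially $0$, and uses its input $x\in2^\om$ as an oracle. It has finitely many instructions $(q,\mathit{op},q')$, leading from state $q$ to state $q'$, where $\mathit{op}$ is one of:
\begin{enumerate}[$-$]
\item $\inc_j$, which adds $1$ to $r_j$;
\item $\dec_j$, which requires $r_j>0$ and subtracts $1$ from $r_j$;
\item $\zero_j$, which requires $r_j=0$;
\item $\ask_e$, for $e\in\Si$, which requires $x(r_1+1)=e$.
\end{enumerate}
\end{defi}

We use the classical fact that finite computations of deterministic programs of this kind compute all recursive functions \cite{Min,SS}. With $\ask_0$ and $\ask_1$ such a program can also compute a code of $x[n]$ from $n$.

\section{Topology}

Words, pairs of words and pictures carry the product topology, and form compact metrizable spaces. A set is $\Gd$ if its complement is a countable union of closed sets. A subset of a Polish space $Z$ is \emph{analytic} if it is the projection of a closed subset of $Z\times\N^\om$. Borel sets are analytic, and analytic sets are closed under countable unions, countable intersections and continuous preimages \cite{Kec}. A \emph{true analytic set} is an analytic set which is not Borel.

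The rank function of a well-founded relation $\prec$ is given by $\rho(z)=\sup\{\rho(z')+1\mid z'\prec z\}$. We need the classical boundedness theorem.

\begin{thm}[{see \cite[Theorem 31.1]{Kec}}]\label{bound}
The rank function of an analytic well-founded relation on a Polish space is bounded by a countable ordinal.\qed
\end{thm}

A set $X\subseteq2^\om$ is \emph{effective analytic}, or $\Si^1_1$, if it is the projection of an arithmetical subset of $2^\om\times\N^\om$. Its complement is then a $\Pi^1_1$-set. By Kleene's normal form \cite[Section 4A]{Mos}, for such an $X$ there is a recursive relation $R$ with
\[
x\in X\iff\exists f\in\N^\om\ \forall n\ R(x[n],f[n]).
\]

\begin{lem}\label{reg}
Every $\Si^1_1$-set $X\subseteq2^\om$ is the language of a register machine.
\end{lem}

\begin{proof}
The machine stores a code of a finite sequence $u$ of integers, initially empty, and repeats the following round. It tests $R(x[|u|],u)$, and blocks if the test fails. It passes through its only accepting state. It guesses an integer by a loop of increments, and appends it to $u$. A run is accepting iff it completes infinitely many rounds, that is, iff it builds a witness $f$ for $x\in X$.
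\end{proof}

All our codings are handled by one definition and one lemma.

\begin{defi}
A subset $Y$ of a Polish space $Z$ \emph{presents} a set $X\subseteq2^\om$ if there are a closed set $P\subseteq Z$ and continuous maps $\pi:P\to2^\om$ and $s:2^\om\to P$ such that
\[
\pi\circ s=\mathrm{id}\qquad\text{and}\qquad Y=(Z\setminus P)\cup\pi^{-1}(X).
\]
\end{defi}

\begin{lem}\label{transfer}
Let $Y$ present $X$. If $X$ is a $\Gd$-set, so is $Y$. If $X$ is a true analytic set, so is $Y$.
\end{lem}

\begin{proof}
We have $Z\setminus Y=\pi^{-1}(2^\om\setminus X)$, and the preimage of a closed set under $\pi$ is closed in $Z$. This gives the first claim. If $X$ is analytic, then $Y$ is the union of an open set and an analytic set. If $Y$ is Borel, so is $X=s^{-1}(Y)$.
\end{proof}

\section{An effective coanalytic set of theories}

We work in $\ZFC$. Let $\LL=\bigcup_\alpha\LL_\alpha$ be the class of constructible sets and let $\oL$ be its first uncountable ordinal. Always $\oL\le\om_1$. Equality holds if $\VL$, and the inequality is strict after $\om_1$ is collapsed by forcing. So each case holds in some model of $\ZFC$, provided that $\ZFC$ is consistent.

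Let $\mathbf{ZF}^-$ be $\mathbf{ZF}$ without the power set axiom, let $T$ be the recursive theory $\mathbf{ZF}^-+(\VL)$, and let $H=\LL_{\oL}$. We use the following basic facts, see \cite[Chapters IV--VI]{Kun} and \cite[Chapter 13]{Jec}.
\begin{enumerate}[(F1)]
\item Arithmetical statements, satisfaction in a set structure, well-foundedness and rank functions are absolute for transitive models of $\mathbf{ZF}^-$.
\item Every transitive set which is a model of $T$ is of the form $\LL_\alpha$.
\item There is a formula $u<_\LL v$ which linearly orders every model of $T$ in such a way that each non-empty class definable with parameters has a least element.
\item $H$ is a transitive model of $T$ and of ``every ordinal is countable''. It contains every constructible element of $2^\om$, and it has the same cardinality as $\oL$.
\end{enumerate}

Through a recursive enumeration of the sentences of the language $\{\in\}$, we identify sets of sentences with elements of $2^\om$. The set of sentences true in a structure $M$ is denoted $\mathrm{Th}(M)$. From now on, \emph{definable} means definable without parameters.

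\begin{defi}
$\cC=\{\mathrm{Th}(M)\mid M\text{ is a transitive set and }(M,\in)\models T\}$.
\end{defi}

Let $\Phi$ be the countable set of formulas with one free variable. For $x\in2^\om$ and $\varphi,\psi\in\Phi$, write $\varphi\prec_x\psi$ if $x$ contains the sentence
\[
\exists!u\,\varphi(u)\ \wedge\ \exists!v\,\psi(v)\ \wedge\ \exists u\,\exists v\,(\varphi(u)\wedge\psi(v)\wedge u\in v).
\]

\begin{lem}\label{char}
We have $x\in\cC$ iff $x$ is a complete consistent extension of $T$ and $\prec_x$ is well-founded. In particular $\cC$ is a $\Pi^1_1$-set.
\end{lem}

\begin{proof}
If $x=\mathrm{Th}(M)$ with $M$ transitive, an infinite $\prec_x$-descending sequence would define an infinite $\in$-descending sequence in $M$. So the condition is necessary.

Conversely, let $x$ satisfy the condition. Take any model $N$ of $x$, and let $D$ be the set of definable elements of $N$. If a formula with parameters in $D$ has a witness in $N$, its $<_\LL$-least witness belongs to $D$. By the Tarski--Vaught test, $D$ is an elementary substructure of $N$. An infinite descending sequence for the membership relation of $D$ would give, by choosing definitions, an infinite $\prec_x$-descending sequence. Hence $D$ is well-founded and extensional, and its Mostowski collapse is a transitive set with theory $x$.

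Finally, being a complete consistent extension of $T$ is an arithmetical property of $x$, and having an infinite $\prec_x$-descending sequence is a $\Si^1_1$ property.
\end{proof}

\begin{thm}\label{set}
The $\Si^1_1$-set $X_0=2^\om\setminus\cC$ is a true analytic set if $\oL=\om_1$, and is a $\Gd$-set if $\oL<\om_1$.
\end{thm}

\begin{proof}
By (F2) and (F1), every element of $\cC$ is the theory of some $\LL_\alpha$ and is therefore constructible. Thus $\cC\subseteq H$ by (F4). If $\oL<\om_1$, it follows that $\cC$ is countable, and so $X_0$ is a $\Gd$-set.

Now let $\oL=\om_1$, and suppose that $\cC$ is Borel. For $x\in\cC$ let $\rho_x$ be the rank function of $\prec_x$. The relation on $2^\om\times\Phi$ given by
\[
(x,\varphi)\prec(x',\psi)\iff x=x'\in\cC\ \text{ and }\ \varphi\prec_x\psi
\]
is Borel and well-founded, and the rank of $(x,\varphi)$ is $\rho_x(\varphi)$ for $x\in\cC$. By Theorem~\ref{bound}, the least ordinal $\beta$ such that
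\begin{equation}\label{beta}
\rho_x(\varphi)<\beta\qquad\text{for all }x\in\cC\text{ and }\varphi\in\Phi
\end{equation}
is countable. As $\oL=\om_1$, it belongs to $H$.

By (F1) and the inclusion $\cC\subseteq H$, the condition of Lemma~\ref{char}, interpreted in $H$, defines exactly $\cC$, and $H$ computes each $\rho_x$ correctly. So $\beta$ is definable in $H$. Then so is the $<_\LL$-least map $f\in H$ from $\om$ onto $\beta+1$, and so is each value $f(n)$. Thus every $\gamma\le\beta$ is defined in $H$ by some $\varphi_\gamma\in\Phi$.

Take $x=\mathrm{Th}(H)$, which is in $\cC$ by (F4). For $\gamma<\delta\le\beta$ we have $\varphi_\gamma\prec_x\varphi_\delta$. Hence $\rho_x(\varphi_\beta)\ge\beta$, contradicting \eqref{beta}. So neither $\cC$ nor $X_0$ is Borel.
\end{proof}

\section{Complexity of infinite computations}

By Lemma~\ref{transfer} and Theorem~\ref{set}, it remains to present $X_0$ by an automaton of each of the three kinds. We do so for an arbitrary $\Si^1_1$-set. The constructions are effective and are proved correct in $\ZFC$, so the automata obtained for $X_0$ do not depend on the model.

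We first move the registers into the position of the head.

\begin{defi}
A \emph{jump automaton} has finitely many \emph{moves} $(q,e,a,b,c,d,q')$, where $q,q'$ are states, $e$ is a bit, and $a,b,c,d$ are integers with $1\le a\le c$ and $1\le b\le d-2$. Its configurations are pairs $(q,n)$ with $n\ge1$, and runs start from $(q_0,1)$. On input $y\in2^\om$, the above move leads from $(q,n)$ to $(q',m)$ if
\[
y(n)=e,\qquad n=at+b,\qquad m=ct+d\qquad\text{for some }t\in\N .
\]
We say that it makes the jump $at+b\mapsto ct+d$. Note that $m\ge n+2$.
\end{defi}

Languages of jump automata are closed under union, by the construction of Section 2.

\begin{pro}\label{jump}
Every $\Si^1_1$-set $X\subseteq2^\om$ is presented by the language of a jump automaton.
\end{pro}

\begin{proof}
By Lemma~\ref{reg}, $X=L(\cM)$ for a machine $\cM$ with $k\geq 1$ registers. Choose primes $3=p_1<p_2<\dots<p_{k+1}$ and put $p=p_{k+1}$. Consider the closed set
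\[
P=\{y\in2^\om\mid y(p_jn)=y(n)\text{ for all odd }n\text{ and all }j\text{ with }2\le j\le k+1\}.
\]
Define $\pi:P\to2^\om$ by $\pi(y)(i+1)=y(3^i)$ for $i\geq 0$. Define $s:2^\om\to P$ by $s(x)(n)=x(\nu(n)+1)$, where $\nu(n)$ is the exponent of $3$ in $n$. These maps are continuous and $\pi\circ s=\mathrm{id}$.

Say that $n$ \emph{codes} $(r_1,\dots,r_k)$ if $n=p_1^{r_1}\cdots p_k^{r_k}\,p^{g}$ for some $g\in\N$. The extra prime $p$ only serves to make every jump go forward. For such an $n$ and for $y\in P$,
\begin{equation}\label{oracle}
y(n)=y(3^{r_1})=\pi(y)(r_1+1).
\end{equation}
Let $\cJ_1$ have the same states, initial state and accepting states as $\cM$. Each instruction $(q,\mathit{op},q')$ is replaced by the following moves from $q$ to $q'$.
\[
\begin{array}{l|l|l|l}
\mathit{op}&\text{bit read}&\text{jump}&\text{effect}\\ \hline
\inc_j&0\text{ or }1&t+1\mapsto p_jt+p_j&n\mapsto p_jn\\
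\dec_j&0\text{ or }1&p_jt+p_j\mapsto pt+p&n\mapsto pn/p_j,\text{ if }p_j\mid n\\
\zero_j&0\text{ or }1&p_jt+b\mapsto pp_jt+pb\quad(0<b<p_j)&n\mapsto pn,\text{ if }p_j\nmid n\\
\ask_e&e&t+1\mapsto pt+p&n\mapsto pn,\text{ if }y(n)=e
\end{array}
\]
These moves are legal because $p_j\ge3$ and $p\ge p_j+2$ for $j\le k$. Let $y\in P$ and let $n$ code the current registers. By the last column and \eqref{oracle}, an instruction can be executed with oracle $\pi(y)$ iff one of its moves applies at $n$, and the new position then codes the new registers. Since $1$ codes $(0,\dots,0)$, we get $L(\cJ_1)\cap P=\pi^{-1}(X)$.

A second jump automaton $\cJ_2$ accepts $2^\om\setminus P$. It reaches an arbitrary odd position $n$ by repeating the jump $t+1\mapsto t+3$. It stores $y(n)$ in its state and jumps to $p_jn$, for some $j$ with $2\le j\le k+1$. If it finds the opposite bit there, it enters its only accepting state, in which it repeats $t+1\mapsto t+3$ forever.

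The union $L(\cJ_2)\cup L(\cJ_1)$ equals $(2^\om\setminus P)\cup\pi^{-1}(X)$, as required.
\end{proof}

We now write the positions in unary. Let $\Omega=\{0,1,E\}$ and define $h:2^\om\to\Omega^\om$ by
\[
h(y)=y(1)\,E\,y(2)\,E^2\,y(3)\,E^3\cdots y(n)\,E^n\cdots
\]
The map $h$ is continuous and injective, so by compactness it is a homeomorphism onto a closed set. A maximal factor of letters $E$ is called a \emph{block}. In $h(y)$ the block after $y(n)$ has length $n$, and the block before $y(m)$ has length $m-1$. A word $w\in\Omega^\om$ lies outside $h(2^\om)$ iff at least one of the following holds.
\begin{enumerate}[(a)]
\item $w$ has no prefix in $\Si E\Si$, or $w$ contains only finitely many bits.
\item For some $i\ge0$, $w$ has a factor in $\Si E^i\Si E^j\Si$ with $0\le j\le i$, or a factor in $\Si E^i\Si E^{i+2}$.
\end{enumerate}
Indeed, if both fail, the numbers of letters $E$ between consecutive bits are $1,2,3,\dots$ Condition (a) is recognized by an ordinary B\"uchi automaton.

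\begin{pro}\label{counter}
The language of a jump automaton $\cJ$ is presented by the language of a real-time $1$-counter B\"uchi automaton.
\end{pro}

\begin{proof}
We build an automaton $\cA_1$ from the states, initial state and accepting states of $\cJ$. For each move $(q,e,a,b,c,d,q')$ we add finitely many non-accepting states, through which $\cA_1$ passes from $q$ to $q'$ as follows, one letter at a time.
\begin{enumerate}[(i)]
\item Read $eE^b$, testing on the first letter that the counter is zero.
\item Read $E^a$ any number $t\ge0$ of times, incrementing the counter once each time.
\item Read any word which begins and ends with a bit, possibly a single bit.
\item Read $E^c$ any number $t'\ge0$ of times, decrementing the counter once each time.
\item Read $E^{d-1}$.
\end{enumerate}
An accepting run consists of infinitely many such passages. Consider one of them, on input $h(y)$, starting just before $y(n)$. Since (iii) begins with a bit, we have $y(n)=e$ and $n=at+b$. The next passage begins by testing for zero and reading a bit. So $t'=t$, and (iv) and (v) read a whole block, of length $ct+d-1$. The passage therefore ends just before $y(ct+d)$, and it performs the given move of $\cJ$.

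Conversely, every move from $(q,n)$ to $(q',m)$ is performed by a passage: as $m\ge n+2$, step (iii) can read the factor going from $y(n+1)$ to $y(m-1)$. Hence $h(y)\in L(\cA_1)$ iff $y\in L(\cJ)$.

A real-time $1$-counter automaton also recognizes condition (b). It guesses where the factor starts, counts the $i+1$ letters preceding its second bit, and then decrements on each $E$. It enters an accepting sink if it meets a bit with a positive counter, or an $E$ with a zero counter. Taking the union of $\cA_1$ with the automata for (a) and (b), we obtain the language
\[
(\Omega^\om\setminus h(2^\om))\cup h(L(\cJ)).
\]
It presents $L(\cJ)$, with $P=h(2^\om)$, $s=h$ and $\pi=h^{-1}$.
\end{proof}

Let $\cJ_0$ be the jump automaton given by Proposition~\ref{jump} for $X_0$, and let $\cA$ be the automaton given by Proposition~\ref{counter} for $\cJ_0$.

\begin{thm}\label{main1}
The real-time $1$-counter B\"uchi automaton $\cA$ has the following properties.
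\begin{enumerate}[\upshape(1)]
\item If $\oL=\om_1$, in particular if $\VL$, then $L(\cA)$ is a true analytic set.
\item If $\oL<\om_1$, then $L(\cA)$ is a $\Gd$-set.
\end{enumerate}
\end{thm}

\begin{proof}
$L(\cA)$ presents $L(\cJ_0)$, which presents $X_0$. Apply Theorem~\ref{set}, and then Lemma~\ref{transfer} twice.
\end{proof}

We turn to $2$-tape automata. Both tapes will hold $h(y)$, and the two heads will overtake each other in turn.

\begin{pro}\label{tapes}
The language of a jump automaton $\cJ$ is presented by the relation accepted by a $2$-tape B\"uchi automaton.
\end{pro}

\begin{proof}
We build an automaton $\cB_1$ with states $(q,i)$, where $q$ is a state of $\cJ$ and $i\in\{1,2\}$. In state $(q,i)$, head $i$ is the \emph{leader} and the other head is the \emph{follower}. The initial state is $(q_0,1)$, and $(q,i)$ is accepting iff $q$ is. For each move $(q,e,a,b,c,d,q')$ and each $i$ we add non-accepting states, through which $\cB_1$ passes from $(q,i)$ to $(q',3-i)$ as follows.
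\begin{enumerate}[(i)]
\item The follower reads any word ending with a bit.
\item The leader reads $eE^b$ and the follower reads $E^{d-1}$.
\item Any number $t\ge0$ of times, the leader reads $E^a$ and the follower reads $E^c$.
\item The leader reads a bit.
\end{enumerate}
Consider a passage of an accepting run on $(h(y),h(y))$, starting with the leader just before $y(n)$. By (ii)--(iv) we have $y(n)=e$ and $n=at+b$. The follower leads the next passage, so the next letter on its tape is a bit. It has therefore read a whole block of length $ct+d-1$, and stands just before $y(ct+d)$. Thus the passage performs the given move.

Conversely, suppose that the leader stands just before $y(n)$ and that the follower is not ahead of it, as is the case initially. Any move from $(q,n)$ to $(q',m)$ can be performed, by letting the follower read up to and including $y(m-1)$ in (i). Afterwards the new leader stands just before $y(m)$ and the new follower just after $y(n+1)$. As $m\ge n+2$, the follower is again not ahead. Hence $(h(y),h(y))\in L(\cB_1)$ iff $y\in L(\cJ)$.

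The set $P=\{(h(y),h(y))\mid y\in2^\om\}$ is closed, and its complement is accepted by the union of three automata. The first compares the tapes letter by letter and accepts the pairs $(w,w')$ with $w\ne w'$. The second accepts the pairs whose first word satisfies (a). The third only has to recognize (b) on pairs $(w,w)$. It moves both heads together past some bit, moves the second head alone past the next bit, and then reads equally many letters $E$ with both heads. It enters an accepting sink if the second head now reads a bit, or if the first reads a bit and the second reads $EE$.

The union of these three automata and $\cB_1$ accepts a relation which presents $L(\cJ)$, with $s(y)=(h(y),h(y))$ and $\pi=s^{-1}$.
\end{proof}

Let $\cB$ be the automaton given by Proposition~\ref{tapes} for $\cJ_0$.

\begin{thm}\label{main2}
The $2$-tape B\"uchi automaton $\cB$ has the following properties.
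\begin{enumerate}[\upshape(1)]
\item If $\oL=\om_1$, in particular if $\VL$, then $L(\cB)$ is a true analytic set.
\item If $\oL<\om_1$, then $L(\cB)$ is a $\Gd$-set.
\end{enumerate}
\end{thm}

\begin{proof}
$L(\cB)$ presents $L(\cJ_0)$, and we conclude as for Theorem~\ref{main1}.
\end{proof}

For pictures no jumps are needed. We draw a computation row by row, as is done for Turing machines in \cite{ATW,Fin04}.

\begin{pro}\label{tiles}
For every $\Si^1_1$-set $X\subseteq2^\om$, some B\"uchi tiling system accepts exactly the pictures whose first row is in $X$.
\end{pro}

\begin{proof}
Let $X=L(\cM)$ for a machine $\cM$ with $k$ registers. A state of the tiling system is a tuple $(I,u,\ell_1,\dots,\ell_k)$, made of an instruction $I$ of $\cM$ and $k+1$ bits. We require the following of a run on a picture $z$, for all $i,t\ge0$ and $1\le j\le k$.
\begin{enumerate}[(i)]
\item $I(i+1,t)=I(i,t)$; call this instruction $I_t$. The instruction $I_0$ starts in $q_0$, and $I_{t+1}$ starts in the state where $I_t$ ends.
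\item $u(i+1,0)=z(i+1,1)$ and $u(i,t+1)=u(i,t)$.
\item $\ell_j(0,t)=1$ and $\ell_j(i+1,0)=0$.
\item If $I_t$ performs $\inc_j$, then $\ell_j(i+1,t+1)=\ell_j(i,t)$. If it performs $\dec_j$, then $\ell_j(i,t+1)=\ell_j(i+1,t)$. Otherwise $\ell_j(i,t+1)=\ell_j(i,t)$.
\item If $I_t$ performs $\zero_j$, then $\ell_j(1,t)=0$. If it performs $\ask_e$, and $\ell_1(i,t)=1$ and $\ell_1(i+1,t)=0$, then $u(i+1,t)=e$.
\end{enumerate}
The window with lower left corner $(i,t)$ can tell from its symbols $\#$ whether $i=0$ and whether $t=0$. So these conditions are expressed by a set of tiles.

Let $x$ be the first row of $z$. By (ii), $u(i,t)=x(i)$ for $i\ge1$. By induction on $t$, the instructions $I_0,\dots,I_{t-1}$ can be executed with oracle $x$, and the resulting register values $r_j(t)$ satisfy
\[
\ell_j(i,t)=1\iff i\le r_j(t).
\]
Here (v) enforces the tests, and (iii) and (iv) forbid decrementing an empty register. Conversely, these formulas turn every infinite run of $\cM$ on $x$ into a run on $z$, with $u(0,t)=0$.

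Declare a state accepting if $\ell_1=1$ and $I$ starts in an accepting state of $\cM$. Row $t$ then contains exactly $r_1(t)+1$ accepting cells if $\cM$ is in an accepting state at time $t$, and none otherwise. So $z$ is accepted iff $x\in L(\cM)$.
\end{proof}

Let $\cS$ be the tiling system given by Proposition~\ref{tiles} for $X_0$.

\begin{thm}\label{main3}
The B\"uchi tiling system $\cS$ has the following properties.
\begin{enumerate}[\upshape(1)]
\item If $\oL=\om_1$, in particular if $\VL$, then $L(\cS)$ is a true analytic set.
\item If $\oL<\om_1$, then $L(\cS)$ is a $\Gd$-set.
\end{enumerate}
\end{thm}

\begin{proof}
$L(\cS)$ presents $X_0$: take for $P$ the space of all pictures, for $\pi(z)$ the first row of $z$, and for $s(x)$ the picture with entry $x(i)$ at $(i,t)$ for all $i,t\ge1$. Apply Theorem~\ref{set} and Lemma~\ref{transfer}.
\end{proof}

\section{Concluding remarks}

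Theorems~\ref{main1}, \ref{main2} and \ref{main3} contain the three independence theorems of \cite{Fin09}, with the same classes of automata and the same topological classes. The applications to decision problems in that paper depend on the automata only through these statements, and we have not repeated them.

Sections 4 and 5 are independent up to the choice of $X_0$. Section 4 uses neither the theory of thin sets nor the uniformization theorem, through which an uncountable thin $\Pi^1_1$-set is classically obtained in $\LL$. Section 5 applies to every effective analytic set, and its automata on words use only three letters. The constructions of \cite{Fin06a} were designed to give finer information, namely the Wadge degrees of $1$-counter $\om$-languages. We make no claim about these degrees, which the independence theorem does not require.

\end{document}
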